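Claude

*Autonomous unpublished manuscript*

UDC 517.984

# On the remainder in the eigenvalue asymptotics for the Sturm–Liouville equation with a non-arithmetically self-similar weight

**Abstract.** We study the Dirichlet problem for the equation
$$-y''-\lambda\rho y=0,$$
where $\rho$ is a singular self-similar measure of non-arithmetic type. For every such weight we find the exact logarithmic order of the remainder in the law $N(\lambda)\sim s\lambda^D$. It is determined by a Diophantine exponent of the self-similarity parameters. The proof constructs localized quasimodes of exponential accuracy, and it also shows that the spectrum breaks up into clusters. The same remainder formula is proved on the Sierpiński gasket.

## §1. Introduction

**1.1.** This paper concerns the counting function $N(\lambda)=\#\{n:\lambda_n\le\lambda\}$ of the eigenvalues of the boundary problem
$$-y''-\lambda\rho y=0,\qquad y(0)=y(1)=0,\tag{1}$$
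whose weight $\rho$ is a self-similar probability measure. Solomyak and Verbitsky [1] and Kigami and Lapidus [2] showed that
$$N(\lambda)=\lambda^D\bigl(s(\ln\lambda)+o(1)\bigr),\qquad\lambda\to+\infty .$$
The function $s$ is periodic if the self-similarity is arithmetic, and is a positive constant otherwise. Indefinite weights were treated in [3], and equations of higher order in [4].

The finer study of this law has concentrated on the arithmetic case, where Nazarov [4] conjectured that $s$ is constant only for the uniform weight. Vladimirov and Sheipak [5] proved that $e^{Dt}s(t)$ is purely singular for weights of Cantor type. Rastegaev [6] extended this to arithmetic weights with non-empty intermediate intervals.

Almost all self-similar weights are non-arithmetic. For them the law says only that the remainder
$$R(\lambda)=\lambda^{-D}N(\lambda)-s$$
tends to zero. The recent extension to higher dimensions [7] also stops at the leading term. To our knowledge, the order of $R$ has not been determined for any singular non-arithmetic weight on the interval. We prove that for **every** such weight
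$$\limsup_{\lambda\to+\infty}\frac{\ln|R(\lambda)|}{\ln\ln\lambda}=-\frac1{2\omega},\tag{2}$$
where $\omega\in(0,\infty]$ is the exponent of simultaneous approximation of the logarithms of the scaling factors. In particular, the remainder never decays like a power of $\lambda$. For almost all weights built from $m$ similarities, the right side of (2) equals $-(m-1)/2$.

We also show that the singularity found in [5] has a non-arithmetic counterpart. Although $N$ follows a smooth law, almost all gaps between consecutive eigenvalues are negligible compared with the mean gap, and some large groups of eigenvalues are exponentially close together.

**1.2.** The upper estimate in (2) comes from Fourier analysis of the renewal equation, a standard method [8], [9]. The influence of Diophantine approximation on such estimates is familiar from geometric counting problems [10], [11].

The main task is the lower estimate, which cannot follow from the renewal equation alone. Indeed, Lebesgue measure is self-similar with respect to any non-arithmetic partition, yet it has $R(\lambda)=O(\lambda^{-1/2})$. On symmetric fractals, Barlow and Kigami [12] produced jumps of $N$ by copying an eigenfunction with zero Cauchy data into many cells. Equation (1) has no such eigenfunctions. We show that it has exponentially accurate substitutes for them.

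Two of the tools are classical. One is the relation between the distribution of eigenvalues and the growth of solutions, due to Thouless [13] and studied for self-similar weights by Sabot [14]. The other is exponential decay in a spectral gap, in the manner of Combes and Thomas [15]. The new step is the following. If accurate quasimodes were absent, the gaps of the minimal operator would be almost invariant under a dense group of dilations, and this is impossible.

We do not treat indefinite weights or equations of higher order. We determine the exponent in (2), but not factors of order $(\ln\lambda)^{o(1)}$.

**1.3.** The paper is arranged as follows. In §2 we describe the weights and a function measuring the accuracy of quasimodes. The auxiliary §3 contains the renewal estimates. Quasimodes are constructed in §4, and the main results are stated and proved in §5. In §6 formula (2) is carried over to the Sierpiński gasket, and §7 gives examples.

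References such as [§2.3.1] point to statements of this paper. The letters $c$ and $C$ denote positive constants, which may change from line to line.

## §2. Self-similar weights and quasimodes

**2.1.** Let $S_1,\dots,S_m$, where $m\ge2$, be affine maps of $[0,1]$ onto subsegments of lengths $a_i>0$ with disjoint interiors. Their orientations are arbitrary. Let $d_i>0$ and $\sum d_i=1$. The weight $\rho$ is the probability measure satisfying $\rho=\sum d_i\,\rho\circ S_i^{-1}$. It has no atoms. Put
$$\ell_i=-\ln(a_id_i),\qquad \ell_*=\max_i\ell_i,\qquad p_i=e^{-D\ell_i},$$
where $D$ is defined by $\sum p_i=1$.

Two assumptions are in force up to the end of §5. First, $\rho$ is not Lebesgue measure. By the Cauchy–Schwarz inequality, this means that $D<1/2$. Second, $\rho$ is *non-arithmetic*, that is, the $\ell_i$ generate a dense subgroup of $\mathbb R$. Thus [1], [2]
$$N(\lambda)\sim s\lambda^D,\qquad s>0.\tag{3}$$

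We denote by $\omega$ the supremum of those $\gamma>0$ for which the inequality
$$\max_i\operatorname{dist}(\xi\ell_i,\mathbb Z)\le\xi^{-\gamma}\tag{4}$$
has arbitrarily large real solutions $\xi$. Dirichlet's theorem gives $\omega\ge1/(m-1)$. By the Borel–Cantelli lemma, equality holds for almost all $(\ell_i)$.

For a word $w=i_1\dots i_n$ put $S_w=S_{i_1}\circ\dots\circ S_{i_n}$ and $\ell_w=\ell_{i_1}+\dots+\ell_{i_n}$. The segment $K_w=S_w[0,1]$ is called a *cell*. For $t>0$, let $\mathcal P_t$ consist of the words with $\ell_w\ge t$ all of whose proper prefixes $v$ have $\ell_v<t$. The corresponding cells do not overlap and carry the whole measure. On $\mathcal P_t$ we have $t\le\ell_w<t+\ell_*$ and $\sum e^{-D\ell_w}=1$. Hence $\mathcal P_t$ has at least $e^{Dt}$ elements, while for large $t$ the number $\ell_w$ takes only $O(t^m)$ values on it.

**2.2.** We write $\|\cdot\|$ for the norm of the real space $L_2(\rho)$, and $\|\cdot\|_E$ for the norm of the restriction to $E$. Let $\mathfrak D$ be the set of $y\in C^1[0,1]$ such that $-y''=g\rho$ for some $g\in L_2(\rho)$, and put $Hy=g$. A *solution at $\lambda$* is a function $y\in\mathfrak D$ with $Hy=\lambda y$.

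The *data* of $y$ at a boundary point $q\in\{0,1\}$ are $Y(q)=(y(q),y'(q))$. Functions with zero data at both boundary points form a subspace $\mathfrak D_0$. Problem (1) is the eigenvalue problem for a self-adjoint restriction of $H$ whose domain contains $\mathfrak D_0$.

By self-similarity, $\|y\circ S_w\|$ is a constant multiple of $\|y\|_{K_w}$, and
$$H(y\circ S_w)=e^{-\ell_w}(Hy)\circ S_w .\tag{5}$$
Imposing zero values at the ends of the cells $K_i$ restricts the quadratic form to a subspace of finite codimension. Therefore
$$N(\lambda)-\sum_iN(e^{-\ell_i}\lambda)=O(1).\tag{6}$$
For the same reason, the Neumann counting function is at most $N+2$.

**2.2.1.** *Arbitrary boundary data are attained by a function $\chi\in\mathfrak D$ for which $\|\chi\|+\|H\chi\|$ is at most $C$ times the size of the data. Conversely, the data of any $y\in\mathfrak D$ have size at most $C(\|y\|+\|Hy\|)$.*

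*Proof.* Take $\chi(x)=c_0+c_1x-\int_0^x(x-x')g(x')\,d\rho(x')$ with affine $g$. The first two moments of $g$ can be prescribed, because $1$ and $x$ are linearly independent in $L_2(\rho)$. The converse follows by pairing $y$ with such functions $\chi$ in Green's formula. ∎

**2.3.** The accuracy of quasimodes with zero data is measured by the function
$$\varepsilon(t)=\inf\bigl\{\|e^{-t}Hy-y\|\;:\;y\in\mathfrak D_0,\ \|y\|=1\bigr\}.$$
If $y\in\mathfrak D_0$, then $y\circ S_w^{-1}$, extended by zero, again belongs to $\mathfrak D_0$. We call it the *copy* of $y$ in $K_w$.

**2.3.1.** *The function $\varepsilon$ has the following properties.*

(a) *$\varepsilon(t+\ell_i)\le\varepsilon(t)$ for every $i$.*

(b) *The function $\lambda\mapsto\lambda\,\varepsilon(\ln\lambda)$ is $1$-Lipschitz.*

(c) *$\varepsilon(t)\to0$ as $t\to+\infty$, and $\min_{[T,T+1]}\varepsilon\le Ce^{-DT}$ for large $T$.*

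*Proof.* Property (a) follows from (5) by taking copies, and (b) is the triangle inequality. If three eigenvalues satisfy $|\lambda_ne^{-t}-1|\le r$, then a non-trivial combination of their eigenfunctions lies in $\mathfrak D_0$, so $\varepsilon(t)\le r$. Now (c) follows from (3) and the pigeonhole principle. ∎

**2.3.2.** *Let $\varepsilon(t)<r<\min(1/4,\ell_1,\dots,\ell_m)$, and suppose that $k$ words satisfy $\ell_w\in[\tau,\tau+r]$. Then at least $k$ eigenvalues satisfy $|\lambda_ne^{-t-\tau}-1|\le4r$.*

*Proof.* None of these words is a prefix of another, so their cells do not overlap. Choose $y\in\mathfrak D_0$ with $\|e^{-t}Hy-y\|<r\|y\|$. Each of its $k$ copies $z$ satisfies
$$\|e^{-t-\tau}Hz-z\|\le(re^r+e^r-1)\|z\|\le4r\|z\|.$$
The copies are supported in non-overlapping cells, so the same bound holds on their span. The spectral theorem completes the proof. ∎

## §3. Renewal estimates

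**3.1.** This section uses only the numbers $\ell_i$. The following two facts hold.

**3.1.1.** *Let $\omega<\gamma<\infty$. Let $Z$ be a non-decreasing function that vanishes on a left half-line and for which $Z(t)-\sum Z(t-\ell_i)$ is bounded. Then for some constant $s_Z$*
$$e^{-Dt}Z(t)=s_Z+O\bigl(t^{-1/(2\gamma)}\bigr),\qquad t\to+\infty .$$

*Proof.* Put $F(t)=e^{-Dt}Z(t)$ and $g(t)=F(t)-\sum p_iF(t-\ell_i)$. The function $g$ is $O(e^{-Dt})$ and vanishes on a left half-line. By the classical renewal theorem, $F$ is bounded and has a limit $s_Z$. The Laplace transform of $F_0=F-s_Z\mathbf 1_{[0,\infty)}$ is
$$\Psi(z)=\frac{\widehat g(z)}{1-\sum p_je^{-z\ell_j}}-\frac{s_Z}{z}.$$
It is holomorphic in a neighbourhood of the closed right half-plane.

Choose $\omega<\gamma_1<\gamma_2<\gamma$. For real $|\xi|\ge1$, the definition of $\omega$ gives
$$\Bigl|1-\sum p_je^{-i\xi\ell_j}\Bigr|\ge\sum p_j(1-\cos\xi\ell_j)\ge c|\xi|^{-2\gamma_1}.$$
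Every derivative of $\widehat g$ is bounded on the imaginary axis. Hence $|\Psi^{(k)}(i\xi)|\le C_k(1+|\xi|)^{2\gamma_1(k+1)}$.

Let $\varphi\ge0$ be a Schwartz function with integral $1$ whose Fourier transform $\widehat\varphi$ is supported in $[-1,1]$. Put $X=T^{1/(2\gamma_2)}$ and $\varphi_X(x)=X\varphi(Xx)$. For $|t-T|\le1$, integration by parts $k$ times gives
$$(F_0*\varphi_X)(t)=\frac1{2\pi}\int e^{it\xi}\,\Psi(i\xi)\,\widehat\varphi(\xi/X)\,d\xi=O\bigl(T^{-k}X^{1+2\gamma_1(k+1)}\bigr).$$
Since $\gamma_1<\gamma_2$ and $k$ is arbitrary, $(F*\varphi_X)(t)-s_Z$ decays faster than any power of $T$. So does the mass of $\varphi_X$ outside $[-r,r]$, where $r=T^{-1/(2\gamma)}$. For $|x|\le r$, monotonicity of $Z$ gives
$$e^{-2Dr}F(T-r-x)\le F(T)\le e^{2Dr}F(T+r-x).$$
Integrating against $\varphi_X(x)$ over $[-r,r]$, we obtain $F(T)=s_Z+O(r)$. ∎

**3.1.2.** *Fix $0<2\sigma<\gamma$. Let $\xi$ be a sufficiently large solution of (4), and put $r=\xi^{-1-2\sigma}$. Then there is $\tau\asymp\xi^{2\gamma-4\sigma}$ such that at least $ce^{D\tau}/\xi$ words satisfy $\ell_w\in[\tau,\tau+r]$.*

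*Proof.* Let $k_i$ be the integer nearest to $\xi\ell_i$. Put
$$\Delta=\frac{\sum p_i\ell_i}{\sum p_ik_i}\asymp\frac1\xi,\qquad e_i=\ell_i-\Delta k_i .$$
Then $\sum p_ie_i=0$ and $e_i=O(\xi^{-1-\gamma})$.

Choose letters independently with probabilities $p_i$, so that a word $w$ has probability $e^{-D\ell_w}$. Let $n_0=\lfloor c_0\xi^{2\gamma-4\sigma}\rfloor$, with $c_0$ small. By Chebyshev's inequality, a word of any given length $n\le2n_0$ satisfies $\operatorname{dist}(\ell_w,\Delta\mathbb Z)\le r/2$ with probability at least $1/2$.

Sum over $n_0<n\le2n_0$. We obtain words of total probability at least $n_0/2$ whose values $\ell_w\asymp n_0$ lie within $r/2$ of $O(n_0\xi)$ lattice points. One of these points, call it $\tau+r/2$, receives total probability at least $c/\xi$. Each word contributes at most $e^{-D\tau}$ to it. ∎

**3.2.** Call $\eta>0$ *$b$-admissible* if every $x$ with $|x|\le1+\ell_*$ lies within $\eta/10$ of a number $\sum n_i\ell_i$, where $n_i\in\mathbb Z$ and $\sum|n_i|\le\eta^{-b}$.

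**3.2.1.** *If $\omega<\infty$, there is $b$ such that all sufficiently small $\eta$ are $b$-admissible. If $\omega=\infty$, then for each $\gamma>2$ inequality (4) has arbitrarily large solutions $\xi$ for which $20/\xi$ is $3$-admissible.*

*Proof.* Let $\omega<\gamma<\infty$. Apply [§3.1.1] to $Z(t)=\#\{w:\ell_w\le t\}$, for which $s_Z>0$. It shows that for small $\eta$ every interval of length $\eta/20$ to the right of $\eta^{-3\gamma}$ contains some $\ell_w$. Differences of such numbers give the claim with $b=3\gamma+1$.

Now let $\omega=\infty$. Take large solutions $\xi$ of (4), and let $k_i$ be the integers nearest to $\xi\ell_i$. Dividing $\xi$ by $\gcd(k_i)$ preserves (4). The new solutions are still unbounded, by non-arithmeticity. So we may assume that $\gcd(k_i)=1$.

There are integers $n_i$ with $\sum n_ik_i=1$. After reducing $n_2,\dots,n_m$ modulo $k_1$, we have $\sum|n_i|=O(\xi)$. Then $\sum n_i\ell_i=(1+o(1))/\xi$, and the multiples of this number give the required approximations. ∎

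## §4. Localization

**4.1.** Call $\lambda>0$ *$h$-opaque* if the following holds. For every solution $y$ at $\lambda$ and every set $\Gamma$ of boundary points, there is $\tilde y\in\mathfrak D$ that has the data of $y$ on $\Gamma$, has zero data at the other boundary points, and satisfies
$$\|\lambda^{-1}H\tilde y-\tilde y\|\le e^{-h}\|y\|.$$
By (5), if $\lambda e^{-\ell_v}$ is $h$-opaque, then solutions at $\lambda$ can be cut off in this way inside $K_v$, with the same relative error. There are two sources of opacity.

**4.1.1.** *There is $\beta>0$ with the following property. If $t$ is large and $\varepsilon(t)\ge\kappa$, where $0<\kappa\le1$, then $e^t$ is $h$-opaque with $h=c\kappa^2e^{\beta t}-C$.*

*Proof.* Call two cells of $\mathcal P_t$ adjacent if no other cell lies between them. Let $\delta_q(w)$ be the distance in the resulting graph from $w$ to the cell nearest the boundary point $q$, and put $\delta=\min_q\delta_q$. The cells nearest different boundary points are at distance at least $e^{\beta t}$, where $\beta=D/2$.

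Let $y$ be a solution at $e^t$. For a set $\mathcal U$ of cells, let $\partial\mathcal U$ be the set of the other cells adjacent to it. Define $y_{\mathcal U}\in\mathfrak D$ as follows.

- On the cells of $\mathcal U$, and on the massless intervals adjoining them, it equals $y$.
- On each cell of $\partial\mathcal U$ it is a rescaled function $\chi$ from [§2.2.1]. This function has the data of $y$ at the ends facing $\mathcal U$ and zero data at the other ends.
- Elsewhere it is zero.

Since $e^{t-\ell_w}\asymp1$ on $\mathcal P_t$, both parts of [§2.2.1] together with (5) give
$$\|e^{-t}Hy_{\mathcal U}-y_{\mathcal U}\|\le C\|y\|_{\partial\mathcal U}.\tag{7}$$

For $\mathcal U=\{\delta>j\}$, where $j\ge0$, we have $y_{\mathcal U}\in\mathfrak D_0$. With $M_j=\|y\|^2_{\{\delta\ge j\}}$, the hypothesis and (7) yield $\kappa^2M_{j+1}\le C(M_j-M_{j+1})$. Hence $M_j\le e^{-c\kappa^2j}\|y\|^2$.

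Now take $j=\lfloor e^{\beta t}/4\rfloor$ and $\mathcal U=\{\delta_q<j\}$. Then $\partial\mathcal U\subset\{\delta=j\}$, so by (7) the function $y_{\mathcal U}$ serves for $\Gamma=\{q\}$. The general case follows by addition. ∎

Let $M(\lambda)$ be the transfer matrix, which maps $Y(0)$ to $Y(1)$ for solutions at $\lambda$. It has determinant $1$. Let $f(\lambda)$ be the value at $1$ of the solution with $Y(0)=(0,1)$. This is an entire function of order at most $1/2$ (see [16]), so
$$f(\lambda)=\prod_n(1-\lambda/\lambda_n).$$

**4.1.2.** *Every $\lambda\ge1$ with $f(\lambda)\ne0$ is $h$-opaque with $h=\ln|f(\lambda)|-\ln\lambda-C$. For some $c>0$, the set*
$$\{\lambda\in[\Lambda,2\Lambda]:\ln|f(\lambda)|<c\Lambda^D\}$$
*has measure $o(\Lambda)$ as $\Lambda\to\infty$ and has at most $N(2\Lambda)+2$ components.*

*Proof.* Choose an orthonormal basis $e_-,e_+$ such that $Me_-\perp Me_+$ and $|Me_\pm|=\|M\|^{\pm1}$. For a solution $y$, write $Y(0)=c_-e_-+c_+e_+$. Then $|c_-|\le|Y(0)|$ and $|c_+|\le|Y(1)|/\|M\|$.

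Take the solution with data $c_-e_-$ at $0$. Add to it a function $\chi$ from [§2.2.1] with data $c_+e_+$ at $0$ and $-c_-Me_-$ at $1$. The sum $\tilde y$ has the data of $y$ at $0$ and zero data at $1$. Moreover,
$$\|\lambda^{-1}H\tilde y-\tilde y\|\le C\,\frac{|Y(0)|+|Y(1)|}{\|M\|}\le\frac{C\lambda\|y\|}{|f(\lambda)|}.$$
For the other boundary point use $y-\tilde y$. This proves the first assertion.

By (3), the measures $\nu_\Lambda$ that place mass $\Lambda^{-D}$ at each point $\lambda_n/\Lambda$ converge vaguely to $s\,d(u^D)$. They also satisfy $\nu_\Lambda((0,u])\le Cu^D$. The map sending $u>0$ to the function $x\mapsto\ln|1-x/u|$ is continuous with values in $L_1[1,2]$. Its norm is $O(\ln(1/u))$ near zero and $O(1/u)$ near infinity. Therefore, in $L_1[1,2]$,
$$\Lambda^{-D}\ln|f(\Lambda x)|=\int\ln\Bigl|1-\frac xu\Bigr|\,d\nu_\Lambda(u)\;\longrightarrow\;\pi s\cot(\pi D)\,x^D .$$
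The limit is positive because $D<1/2$, and this gives the bound on the measure. Finally, $\ln|f|$ is concave between consecutive zeros. So each component of the set contains a zero of $f$ or an end of the segment. ∎

**4.2.** A *fence* $(w,\mathcal V)$ consists of a word $w$ and a pair $\mathcal V$ of words such that $K_w$ lies between the two cells $K_v$, $v\in\mathcal V$, without overlapping them.

We shall use the following fences. Denote the words $112$, $121$, $211$ by $u_L,u,u_R$, in the order in which their cells lie from left to right. Then $\ell_{u_L}=\ell_u=\ell_{u_R}$, and $(u,\{u_Lv,u_Rv\})$ is a fence for every word $v$.

**4.2.1.** *Let $(w,\mathcal V)$ be a fence, let $0<r,\kappa\le1/4$, and let $\varepsilon(t-\ell_w)<r$. Suppose that $\lambda e^{-\ell_v}$ is $h$-opaque whenever $v\in\mathcal V$ and $|\lambda e^{-t}-1|\le r+\kappa$. Then for some $t'$ with $|t'-t|\le1$*
$$\varepsilon(t')\le C\kappa^{-1/2}e^{Dt/2-h},$$
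*where $C$ does not depend on the fence.*

*Proof.* There is $z\in\mathfrak D_0$, supported in $K_w$, with $\|z\|=1$ and $\|e^{-t}Hz-z\|<r$. Consider its projection onto the eigenfunctions with $|\lambda_ne^{-t}-1|\le r+\kappa$. The squared norm of this projection is at least $1-r^2/(r+\kappa)^2\ge\kappa$.

There are at most $Ce^{Dt}$ such eigenfunctions. So one of them, $y$, normalized by $\|y\|=1$, satisfies $\|y\|_{K_w}^2\ge c\kappa e^{-Dt}$. Let its eigenvalue be $e^{t'}$.

Keep $y$ on the region enclosed by the cells $K_v$. In each $K_v$, use opacity to replace $y$ by a function with the same data on the inner side and zero data on the outer side. Extend by zero. The resulting function $\tilde y\in\mathfrak D_0$ satisfies $\|\tilde y\|\ge\|y\|_{K_w}$ and $\|e^{-t'}H\tilde y-\tilde y\|\le Ce^{-h}$. ∎

**4.2.2.** *Fix a fence $(w,\mathcal V)$. For all large $t$, either*
$$\varepsilon(t-\ell_w)\ge\min_{v\in\mathcal V}\varepsilon(t-\ell_v)-2e^{-\beta t/4},$$
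*or $\varepsilon(t')\le\exp(-ce^{\beta t/2})$ for some $t'$ with $|t'-t|\le1$.*

*Proof.* Put $\kappa=e^{-\beta t/4}$ and $r=\min_v\varepsilon(t-\ell_v)-2\kappa$. For large $t$ we have $r\le1/4$ [§2.3.1(c)]. Suppose that $\varepsilon(t-\ell_w)<r$.

If $|\lambda e^{-t}-1|\le r+\kappa$, then $\varepsilon(\ln\lambda-\ell_v)\ge\kappa/2$ for every $v\in\mathcal V$ [§2.3.1(b)]. Hence $\lambda e^{-\ell_v}$ is $ce^{\beta t/2}$-opaque [§4.1.1]. Now apply [§4.2.1]. ∎

**4.2.3.** *Fix $A\ge2/D$ and put $T=A\ln(1/\eta)$. For all small $\eta$, either $\varepsilon(t)\ge\eta$ for some $t\in[T,T+1+\ell_*]$, or $\varepsilon(t)\le e^{-c/\eta}$ for some $t\in[0,2T]$.*

*Proof.* By [§4.1.2], the segment $[\Lambda,2\Lambda]$ contains an interval of length $c\Lambda^{1-D}$ consisting of $c\Lambda^D$-opaque points. Take $\Lambda^D=c_0/\eta$, with $c_0$ small. We obtain $t_0<T$ such that every $\lambda$ with $|\lambda e^{-t_0}-1|\le2\eta$ is $(c/\eta)$-opaque.

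Let $v=1\dots1$ be a word with $t_0+\ell_v\in[T,T+\ell_*]$. If $\varepsilon(t_0+\ell_v)\ge\eta$, the first alternative holds. Otherwise apply [§4.2.1] to the fence $(u,\{u_Lv,u_Rv\})$, with $t=t_0+\ell_v+\ell_u$ and $r=\kappa=\eta$. The factor $\kappa^{-1/2}e^{Dt/2}$ is polynomial in $1/\eta$, so the second alternative follows. ∎

**4.3.** We can now prove the main result of this section.

**4.3.1.** *For each $b>0$ there are $c,B>0$ with the following property. For every sufficiently small $b$-admissible $\eta$, there is $t\in[0,B\ln(1/\eta)]$ such that $\varepsilon(t)\le e^{-c/\eta}$.*

*Proof.* Put $A=\max\{2/D,\,4(b+2)/\beta\}$, $B=2A$ and $T=A\ln(1/\eta)$. Assume that $\varepsilon>e^{-c/\eta}$ on $[0,2T]$, with $c$ as in [§4.2.3]. Then there is $t_1\in[T,T+1+\ell_*]$ with $\varepsilon(t_1)\ge\eta$. On the other hand, there is $t_2\in[T,T+1]$ with $\varepsilon(t_2)\le C\eta^2$ [§2.3.1(c)].

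Since $e^{\beta T/2}\ge\eta^{-4}$, our assumption excludes the second alternative of [§4.2.2] at bounded distance from $T$. The first alternative, for the fences $(u,\{u_Li,u_Ri\})$, gives
$$\varepsilon(t+\ell_i)\ge\varepsilon(t)-C\eta^{b+2}\qquad\text{for }t=T+O(1),\quad i=1,\dots,m.\tag{8}$$
We also have $\varepsilon(t-\ell_i)\ge\varepsilon(t)$ [§2.3.1(a)].

By admissibility, at most $\eta^{-b}$ steps of the form $\pm\ell_i$ lead from $t_1$ to a point $t_3$ with $|t_3-t_2|\le\eta/10$. Order the steps as follows. As long as steps of both signs remain, move up when below $t_1$ and move down otherwise. The path then stays within a bounded distance of $T$, so (8) applies along it. Consequently
$$\varepsilon(t_3)\ge\eta-C\eta^2 .$$
But [§2.3.1(b)] gives $\varepsilon(t_3)\le C\eta^2+\eta/5$. For small $\eta$ this is a contradiction. ∎

## §5. The order of the remainder and the clustering of the spectrum

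**5.1.** The following three facts are the main results of the paper. They hold for every non-arithmetic self-similar weight other than Lebesgue measure.

**5.1.1.** *The remainder $R(\lambda)=\lambda^{-D}N(\lambda)-s$ satisfies*
$$\limsup_{\lambda\to+\infty}\frac{\ln|R(\lambda)|}{\ln\ln\lambda}=-\frac1{2\omega},$$
*where the right side is understood to be $0$ if $\omega=\infty$.*

**5.1.2.** *For every $\theta\in(0,1)$ there is $c>0$ such that, for infinitely many $n$,*
$$\lambda_{n+\lfloor n^{1-\theta}\rfloor}-\lambda_n\le\exp(-n^c).$$

**5.1.3.** *For every $\theta>0$, the indices $n$ with $\lambda_{n+1}-\lambda_n>\theta\lambda_n/n$ form a set of density zero.*

By (3), the mean gap near $\lambda_n$ has order $\lambda_n/n$. Thus [§5.1.3] says that the limiting distribution of normalized gaps is the unit mass at zero. A change of boundary conditions alters $N$ by at most $2$, so [§5.1.1] also holds for the Neumann and Robin problems.

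**5.2.** *Proof of 5.1.1.* For finite $\omega$, the upper bound follows from (6) and [§3.1.1]. For $\omega=\infty$, it follows from $R\to0$.

For the lower bound, fix $0<2\sigma<\gamma$. Suppose that (4) has arbitrarily large solutions $\xi$ for which there is $t_0\ge0$ with
$$e^{Dt_0}\le\xi^\sigma,\qquad\varepsilon(t_0)<r:=\xi^{-1-2\sigma}.\tag{9}$$
Take $\tau$ from [§3.1.2] and put $\lambda=e^{t_0+\tau}$. By [§2.3.2],
$$N\bigl((1+5r)\lambda\bigr)-N\bigl((1-5r)\lambda\bigr)\ge\frac{ce^{D\tau}}{\xi}\ge c\,\lambda^D\xi^{-1-\sigma}.$$
Between the same two points the main term changes by only $O(r\lambda^D)$, which is of smaller order. Hence $|R|\ge c\xi^{-1-\sigma}$ at one of them. Since $\ln\lambda\asymp\xi^{2\gamma-4\sigma}$, the upper limit in question is at least
$$-\frac{1+\sigma}{2\gamma-4\sigma}.\tag{10}$$

Let $\omega<\infty$, and take any $0<2\sigma<\gamma<\omega$. Apply [§4.3.1] with $\eta=(\ln\xi)^{-2}$, which is admissible [§3.2.1]. It gives $t_0=O(\ln\ln\xi)$ with $\varepsilon(t_0)\le\exp(-c\ln^2\xi)$. So (9) holds for all large $\xi$. Now let $\sigma\to0$ and $\gamma\to\omega$ in (10).

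Let $\omega=\infty$. Take the solutions $\xi$ provided by [§3.2.1], and apply [§4.3.1] with $b=3$ and $\eta=20/\xi$. It gives $t_0\le B\ln\xi$ with $\varepsilon(t_0)\le e^{-c\xi}$. So (9) holds with $\sigma=DB$, a number independent of $\gamma$. Now let $\gamma\to\infty$ in (10). ∎

**5.3.** *Proof of 5.1.2.* For some $b$ there are arbitrarily small $b$-admissible numbers $\eta$ [§3.2.1]. For each of them take $t_0\le B\ln(1/\eta)$ with $\varepsilon(t_0)\le e^{-c/\eta}$ [§4.3.1]. Put $T=(2B/\theta)\ln(1/\eta)$.

At least $ce^{DT}T^{-m}$ words of $\mathcal P_T$ have the same value $\ell_w=\tau$. By [§2.3.2], at least that many eigenvalues lie in an interval of length $Ce^{t_0+\tau-c/\eta}$ around $e^{t_0+\tau}$. The first of them has index
$$n\asymp e^{D(t_0+\tau)}\le Ce^{DT(1+\theta/2)}.$$
For small $\eta$, the number of these eigenvalues therefore exceeds $n^{1-\theta}+1$. Since $n$ and $e^{t_0+\tau}$ are bounded by fixed powers of $1/\eta$, the interval has length at most $\exp(-n^{c})$ for a suitable $c>0$. ∎

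**5.4.** *Proof of 5.1.3.* Fix $k$ and put $p=\max p_i<1$. In each cell $K_w$ with $|w|=k$, mark the leftmost and the rightmost subcell of level $2k$. The marked words $v$ satisfy $\sum e^{-D\ell_v}\le2p^k$. Below, $\Lambda\to\infty$, and the constants $C$ do not depend on $k$.

Let $W_1$ be the set of $\lambda\in[\Lambda,2\Lambda]$ for which $\lambda e^{-\ell_v}$ belongs, for some marked $v$, to the exceptional set of [§4.1.2] in the segment $e^{-\ell_v}[\Lambda,2\Lambda]$. This set has measure $o(\Lambda)$ and at most $Cp^k\Lambda^D+O(1)$ components. For $\lambda\in[\Lambda,2\Lambda]\setminus W_1$, all the numbers $\lambda e^{-\ell_v}$ are $\Lambda^{D/2}$-opaque.

Let $W_2$ be the set of points of $[\Lambda,2\Lambda]$ within distance $1$ of the Dirichlet spectrum of some $K_w$ with $|w|=k$. That spectrum depends only on $\ell_w$, which takes at most $(k+1)^m$ values. So $W_2$ has measure $o(\Lambda)$ and at most $C(k+1)^mp^k\Lambda^D$ components.

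Let $y$ be a normalized eigenfunction whose eigenvalue $\lambda$ lies in $[\Lambda,2\Lambda]\setminus(W_1\cup W_2)$. We claim that its squared norm outside the marked cells is less than $\Lambda^{-2}$. Otherwise, the part of some $K_w$ between its marked cells carries squared norm at least $m^{-k}\Lambda^{-2}$. Cut $y$ off in these two cells, as in [§4.2.1]. This gives $\tilde y\in\mathfrak D_0$, supported in $K_w$, with $\|H\tilde y-\lambda\tilde y\|\le\|\tilde y\|$. Then $\lambda\in W_2$, a contradiction.

Let $E$ be the span of all such eigenfunctions. Since $\dim E=O(\Lambda^D)$, every $y\in E$ has at least half of its squared norm in the marked cells. Hence, on $E$,
$$\sum_v\int_{K_v}|y'|^2\,dx\le4\Lambda\sum_v\|y\|_{K_v}^2 .$$
The variational principle for the Neumann problems on these cells gives
$$\dim E\le\sum_v\bigl(N(4\Lambda e^{-\ell_v})+2\bigr)\le Cp^k\Lambda^D+O(1).$$

It remains to count the $\lambda_n\in W_1\cup W_2$ with $\lambda_{n+1}-\lambda_n>\theta\Lambda^{1-D}$. Either $\lambda_n$ is the last eigenvalue in its component of $W_1\cup W_2$, or $[\lambda_n,\lambda_{n+1}]$ lies in this set. The second case occurs only $o(\Lambda^D)$ times, because the set has measure $o(\Lambda)$. Altogether,
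$$\limsup_{\Lambda\to\infty}\Lambda^{-D}\,\#\{n:\lambda_n\in[\Lambda,2\Lambda],\ \lambda_{n+1}-\lambda_n>\theta\Lambda^{1-D}\}\le C(k+1)^mp^k .$$
The right side tends to zero as $k\to\infty$. Since $\theta$ is arbitrary, the assertion follows from (3) by summing over dyadic segments. ∎

## §6. The Sierpiński gasket

**6.1.** Let $K$ be the Sierpiński gasket with boundary points $q_1,q_2,q_3$ and maps $S_i(x)=(x+q_i)/2$. Let $\mathcal E$ be its standard energy, so that $\mathcal E(y)=\frac53\sum\mathcal E(y\circ S_i)$. Let $\rho$ be the self-similar measure with weights $d_1,d_2,d_3$, and put $\ell_i=-\ln(3d_i/5)$.

Now $-H$ is the Laplacian defined by $\mathcal E$ and $\rho$, and $\mathfrak D$ consists of the functions with $Hy\in L_2(\rho)$. The cells are $K_w=S_wK$. The data at a boundary point are the value and the normal derivative.

We use the following standard facts [2], [17, Chapters 3 and 4]. Green's formula and relations (5), (6) hold, and (3) holds in the non-arithmetic case. Cells of $\mathcal P_t$ meet only at common corners, called junctions, and each junction belongs to two cells. Functions from $\mathfrak D$ on these cells glue to a function from $\mathfrak D$ exactly when their values agree and their normal derivatives cancel at the junctions.

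**6.1.1.** *Let the weights $d_1,d_2,d_3$ be pairwise distinct and non-arithmetic. Then statements 5.1.1 and 5.1.2 hold for the Dirichlet Laplacian on the gasket.*

**6.2.** The inequality $D<1/2$ entered the proofs of those two statements only through [§4.2.3]. On the gasket it is replaced by the following fact.

**6.2.1.** *Fix $A\ge2/D$ and put $T=A\ln(1/\eta)$. For all small $\eta$ there is $t\in[T,T+1]$ with $\varepsilon(t)\ge\eta$.*

*Proof.* The numbers $\alpha_i=\ln(5/3)/\ell_i$ are distinct. Put
$$\delta=\min_{i\ne j}|\alpha_i-\alpha_j|,\qquad\Lambda=\eta^{-1/(2D)},\qquad L=\Lambda^{\delta/5}.$$
Let $Q(\lambda)$ be the Dirichlet-to-Neumann matrix. Its quadratic form is $\mathcal E(y)-\lambda\|y\|^2$, evaluated on the solution with the given boundary values. Put $\widetilde Q=\Theta^{-1}Q\Theta^{-1}$, where $\Theta=\operatorname{diag}(\Lambda^{\alpha_i/2})$.

The form of $Q(-\Lambda)$ is the minimum of $\mathcal E(y)+\Lambda\|y\|^2$ over functions with the given boundary values. Consider the corner cells $K_{i\dots i}$ of levels $n_i$ such that $e^{n_i\ell_i}\asymp\Lambda$. Restriction to these cells bounds the minimum from below, and test functions supported in them bound it from above. As $(5/3)^{n_i}\asymp\Lambda^{\alpha_i}$, we get $c\le\widetilde Q(-\Lambda)\le C$.

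Consider the matrix functions
$$\frac\Lambda\lambda\bigl(\widetilde Q(0)-\widetilde Q(\lambda)\bigr)\qquad\text{and}\qquad\widetilde Q_\Gamma(\lambda)^{-1},$$
where $\widetilde Q_\Gamma$ runs over the principal submatrices. Each is bounded by $C$ at $\lambda=-\Lambda$. Each has the form $\sum_nC_n/(\mu_n-\lambda)$ with non-negative matrices $C_n$. For the first function, this follows by expanding harmonic functions in Dirichlet eigenfunctions. The second is the normalized Green matrix of the problem with Neumann conditions on $\Gamma$ and Dirichlet conditions elsewhere. In both cases $\mu_n\ge0$, and $O(\Lambda^D)$ of the $\mu_n$ are at most $4\Lambda$.

The terms with $\mu_n>4\Lambda$ have a sum bounded by $C$ on $[0,2\Lambda]$. The remaining terms satisfy $\sum C_n\le C\Lambda$. Recall Boole's identity: for a finite sum with $c_n\ge0$, the set where $|\sum c_n/(\mu_n-\lambda)|>L$ has measure $2L^{-1}\sum c_n$. Apply it to the quadratic forms on the coordinate vectors and their pairwise sums. These forms are monotone between poles. We obtain a set $\mathcal B\subset[0,2\Lambda]$ of measure $O(\Lambda/L)$, with $O(\Lambda^D)$ components, which we enlarge to contain all $\mu_n\le2\Lambda$. On $[0,2\Lambda]\setminus\mathcal B$ we have
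$$\|\widetilde Q\|\le CL,\qquad\|\widetilde Q_\Gamma^{-1}\|\le CL .\tag{11}$$

Now use the partition $\mathcal P=\mathcal P_{T-\ln\Lambda}$, on which $\ell_w$ takes $O(T^3)$ values. Remove from $[e^T,2e^T]$ all the sets $e^{\ell_w}\mathcal B$. They have total measure $o(e^T)$ and $O(T^3\eta^{-1/2})$ components. So there remains an interval of length at least $10\eta e^T$. It suffices to show that no $\lambda$ in this interval is a Dirichlet eigenvalue.

An eigenfunction would have a non-zero vector of values at the junctions of $\mathcal P$. This vector would be annihilated by the matrix assembled from the blocks $(5/3)^{|w|}Q(\lambda e^{-\ell_w})$, $w\in\mathcal P$. Give the $i$-th corner of $K_w$ the weight $(5/3)^{|w|}\Lambda^{\alpha_i}$.

A junction joins two cells with words $vij\dots j$ and $vji\dots i$, where $i\ne j$. Its two weights are comparable to
$$(5/3)^{|v|}e^{(T-\ell_v)\alpha_j}\qquad\text{and}\qquad(5/3)^{|v|}e^{(T-\ell_v)\alpha_i}.$$
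Since $e^{T-\ell_v}\ge\Lambda$, one weight exceeds the other by a factor of at least $c\Lambda^\delta$.

Assign each junction to the cell giving the larger weight. Divide the corresponding row and column by the square root of that weight. The matrix becomes a direct sum of blocks $\widetilde Q_\Gamma(\lambda e^{-\ell_w})$, plus an error. By (11), the error has entries $O(L\Lambda^{-\delta/2})$, with at most five non-zero entries in each row and column. The direct sum has an inverse of norm $O(L)$. As $L^2\Lambda^{-\delta/2}\to0$, the whole matrix is invertible. ∎

**6.3.** *Proof of 6.1.1.* The arguments of §2 and §3 carry over. In [§2.2.1] take $\chi$ with $H\chi$ harmonic, and in [§2.3.1(c)] use four eigenvalues instead of three. In [§4.1.1] call two cells adjacent if they share a corner. The cells of $\mathcal P_t$ have diameter at most $2^{-t/\ell_*}\operatorname{diam}K$, so the proof works with any $\beta<(\ln2)/\ell_*$.

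For $\{i,j,k\}=\{1,2,3\}$, use the fence
$$w=ij,\qquad\mathcal V=\{iii,\ jiii,\ kiii\}.$$
The three cells of $\mathcal V$ contain the three corners of $K_i$. They enclose the region $K_i\setminus K_{iii}$, which contains $K_{ij}$. Hence the proofs of [§4.2.1] and [§4.2.2] apply without change.

In the proof of [§4.3.1], statement [§6.2.1] supplies the point $t_1$. The fence above, together with [§2.3.1(a)], gives
$$\varepsilon(t+2\ell_i-\ell_j)\ge\varepsilon(t)-C\eta^{b+2}\qquad\text{for }t=T+O(1),\quad i\ne j.$$
Apply this first to $(i,j)$ and then to $(j,i)$. We obtain
$$\varepsilon(t+\ell_i)\ge\varepsilon(t+\ell_i+\ell_j)\ge\varepsilon(t)-C\eta^{b+2},$$
which is (8). Thus [§4.3.1] holds on the gasket, and §5.2 and §5.3 apply as written. ∎

The upper bound in (2) uses only (6), so it holds for every non-arithmetic Laplacian covered by [2]. We have not proved the lower bound in that generality. In particular, we have not proved it on the gasket when two of the weights coincide.

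## §7. Examples

**7.1.** For $m=2$ we have $\omega=\mu-1$, where $\mu$ is the irrationality exponent of $\ell_2/\ell_1$. The table gives the value of the upper limit (2) in several cases. Rows 1–4 refer to the middle-third Cantor set with weights $d$ and $1-d$. They hold equally for the binomial measure, where $a_1=a_2=1/2$.

| | Weight | Upper limit (2) |
|---|---|---|
| 1 | almost every $d$ | $-1/2$ |
| 2 | $\ell_2/\ell_1$ an algebraic irrational | $-1/2$, by Roth's theorem |
| 3 | $d=1/3$ | $-1/(2\mu(\log_23)-2)$ |
| 4 | $\ell_2/\ell_1$ a Liouville number | $0$ |
| 5 | $m$ similarities, almost all parameters | $-(m-1)/2$ |
| 6 | Sierpiński gasket, almost all weights | $-1$ |

Row 3 shows that determining the order of the remainder for the Cantor measure with weights $(1/3,2/3)$ is equivalent to determining the irrationality exponent of $\log_23$. More generally, for a non-arithmetic weight with algebraic numbers $a_id_i$, the bounds for linear forms in logarithms [18, Theorem 3.1] give $\omega<\infty$. For such a weight the upper limit (2) is strictly negative.
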